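\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{The Non-Perturbative Hydrogen Spectrum for the Most General Deformation of the Heisenberg Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
In this paper, we study the hydrogen atom for the general deformation of the Heisenberg algebra proposed by Masood et al., in which the momentum is corrected by arbitrary fractional and inverse powers. We prove a two-sided bound on the number of bound states, and we classify the spectrum near the ionization threshold for every finite sum of such powers, with coefficients of any size. The Rydberg law survives if and only if no inverse power is present and the deformed momentum has no zero away from the origin. In the non-local limit $|p|\to|p|+\lambda$, with $\lambda>0$, only finitely many angular momenta are bound, and each of them carries a geometric tower of levels. We obtain the ratio and the prefactor of every tower, with an explicit and exponentially small error. We also calculate the Lamb shift with a rigorous remainder, and show that these deformations do not quantize the length of a box.
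\end{abstract}

\section{Introduction}

Many arguments in quantum gravity suggest that distances cannot be resolved below some small scale. In quantum mechanics this is modelled by a generalized uncertainty principle (GUP), which follows from a deformed commutator of position and momentum \cite{mag,kmm}. When the coordinates commute, the deformation replaces the momentum by a function of the canonical momentum \cite{km}, and so it changes the kinetic energy of every system. The quadratic and linear deformations have been studied in most detail \cite{dv,adv}.

Masood, Faizal, Zaz, Ali, Raza and Shah \cite{source} proposed a much larger family, which contains arbitrary fractional powers and arbitrary inverse powers of the momentum. The inverse powers are non-local, and they dominate at small momentum. The consequences were examined in \cite{source} for one member of this family, mostly in low orders of perturbation theory. The question of what the general deformation does to a bound system was left open.

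Other general treatments of the GUP do not answer this question. Optimal uncertainty relations and criteria for a minimal length are known \cite{abd,bpw}, and there is a common framework for isotropic models \cite{gomes}. All of these assume that the usual algebra is recovered at small momentum, which excludes inverse powers. The hydrogen atom has been studied for particular minimal length models, either perturbatively \cite{brau,benczik} or for zero angular momentum \cite{ay,bf}. A term linear in $|p|$ in the dispersion relation has also been considered as a small correction, and constrained by experiments \cite{cc,almt}.

There is related work in spectral theory. For general kinetic energies, there are upper bounds on the number of bound states and criteria for weak binding \cite{hhrv}. For kinetic energies which are minimal on a sphere, there are weak coupling asymptotics and upper bounds \cite{hs,cm}. The closest results to ours concern the ordinary Laplacian with an inverse square tail. There the number of levels grows logarithmically \cite{ks}, and under further assumptions the levels approach a geometric progression \cite{hm}. Such towers are familiar from the Efimov effect and from other supercritical scale invariant Hamiltonians \cite{efimov,oa}.

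In this paper, we will treat the whole family of \cite{source} in three dimensions, with no expansion in the deformation parameters. We first bound the number of hydrogen levels from both sides, for a general isotropic kinetic energy (Result 1). We then determine the behaviour at the ionization threshold for every member of the family (Result 2). In particular, any inverse power destroys the Rydberg law, however small its coefficient is. Finally, for the non-local limit singled out in \cite{source}, we show that the levels of each bound partial wave are
\[
E_j=-2R^2\,e^{-\pi(j+1)/\tau_0}\left[1+O\big(e^{-\pi j/2\tau_0}\big)\right],\qquad j=0,1,2,\dots,
\]
with explicit $\tau_0$, $R$ and error bound (Result 3). To our knowledge these three results are new. The known tools that enter their proofs are credited where they are used.

\section{Generalized Uncertainty Principle}

In this section, we will fix the class of deformations and define the Hamiltonian. We use atomic units, and consider a spinless particle with commuting coordinates. Let $p_i=-i\partial_i$, $k=|p|$ and $n_i=p_i/k$. A deformed momentum which commutes with translations is a function of $p$. If it also transforms as a vector, it is invariant under rotations about $p$, and so it is parallel to $p$. Thus, as is well known \cite{km,gomes},
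\begin{equation}
\tilde p_i=P(k)\,n_i,\qquad
[x_i,\tilde p_j]=i\Big[\frac{P(k)}{k}(\delta_{ij}-n_in_j)+P'(k)\,n_in_j\Big].
\end{equation}
The family proposed in \cite{source} is
\begin{equation}\label{family}
P(k)=k\Big(1+\sum_a\lambda_a k^{r_a}\Big).
\end{equation}
We take the sum to be finite, with distinct nonzero real exponents $r_a$ and nonzero real coefficients $\lambda_a$. A term with $r_a<0$ will be called an inverse power.

Measuring the energy from the bottom of the free spectrum, the Hamiltonian of the hydrogen atom is
\begin{equation}\label{ham}
H=T(|p|)-\frac1r,\qquad T(k)=\frac12\Big(P(k)^2-\inf_{k'>0} P(k')^2\Big).
\end{equation}
More generally, we call a function $T:(0,\infty)\to[0,\infty]$ admissible if it is continuous, $\inf T=0$, and $T(k)/k\to\infty$ as $k\to\infty$. Where $T=\infty$, the momentum wave function is required to vanish. So, the admissible class contains the family (\ref{family}), and also the minimal length models with a cutoff on $k$. By Kato's inequality $1/r\le(\pi/2)|p|$ \cite{herbst}, the quadratic form of (\ref{ham}) is closed and bounded below, and this defines $H$.

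By a bound state we mean an eigenstate of negative energy. For $\epsilon>0$, let $N_\ell(\epsilon)$ be the number of radial levels of angular momentum $\ell$ below $-\epsilon$, and let $N(\epsilon)=\sum_\ell(2\ell+1)N_\ell(\epsilon)$. For the undeformed atom we have the Rydberg law
\begin{equation}\label{rydberg}
N(\epsilon)\sim\tfrac13(2\epsilon)^{-3/2},\qquad \epsilon\to0 .
\end{equation}
We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants.

The non-local limit of (\ref{family}) keeps only the exponent $r_a=-1$, so that $P(k)=k+\lambda$. Up to a constant, it gives
\begin{equation}\label{limit}
H_\lambda=\frac{p^2}{2}+\lambda|p|-\frac1r .
\end{equation}

\section{Length Quantization}

Before turning to the atom, we will explain why the absolute value in (\ref{limit}) matters. In one dimension, the limit was written in \cite{source} as $p\to p+\lambda$, with a signed momentum $p$. However, $p+\lambda=e^{-i\lambda x}pe^{i\lambda x}$, and so the commutator is not deformed. For any potential $U$,
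\begin{equation}
\frac{p^2}{2}+\lambda p+U(x)=e^{-i\lambda x}\Big(\frac{p^2}{2}+U(x)\Big)e^{i\lambda x}-\frac{\lambda^2}{2}.
\end{equation}
Hence all levels move by the same constant, which is the oscillator shift found in \cite{source}. The relation $L=n\pi/\sqrt{\lambda^2+2E}$, which was interpreted there as a quantization of length, is the ordinary quantization of energy in a box. The limit that follows from (\ref{family}) is $p\to p+\lambda\sgn p$, and this is a real deformation.

No member of (\ref{family}) restricts the length of a box either. Define the box by the form $\int T(|p|)|\hat\psi|^2dp$ on functions supported in $[0,L]$. This form is closed. Its domain is infinite dimensional, because it contains the sufficiently high derivatives of all functions in $C_c^\infty(0,L)$. Since $T\ge ck^2-C$ with $c>0$, the domain embeds continuously in $H^1_0(0,L)$, and hence compactly in $L^2(0,L)$. Thus, the associated operator has infinitely many stationary states for every $L>0$.

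\section{Coulomb Potential}

In this section, we will collect the properties of the Coulomb potential in momentum space that are needed below. In the partial wave $\ell$, write $\hat\psi(p)=k^{-2}u(t)Y_{\ell m}(n)$, where $t=\log k$, and let $D=-i\,d/dt$. Then
\begin{equation}\label{mellin}
\langle\psi,f(|p|)\psi\rangle=\int f(e^t)e^{-t}|u|^2dt,\qquad
\langle\psi,r^{-1}\psi\rangle=\langle u,m_\ell(D)u\rangle .
\end{equation}
Here $m_\ell(D)$ is convolution with $\pi^{-1}Q_\ell(\cosh t)$, where $Q_\ell$ is the Legendre function of the second kind. Its symbol is
\begin{equation}\label{gamma}
m_\ell(\tau)=\frac12\,
\frac{\Gamma\big(\frac{\ell+1+i\tau}{2}\big)\Gamma\big(\frac{\ell+1-i\tau}{2}\big)}
{\Gamma\big(\frac{\ell+2+i\tau}{2}\big)\Gamma\big(\frac{\ell+2-i\tau}{2}\big)},
\qquad m_0(\tau)=\frac{\tanh(\pi\tau/2)}{\tau}.
\end{equation}
This is the standard Mellin diagonalization of $|p|^{-1/2}r^{-1}|p|^{-1/2}$ \cite{herbst,lor,yafaev}. The hypergeometric series for $Q_\ell(\cosh t)$ is a sum of exponentials $e^{-a_\nu|t|}$ with positive coefficients. Transforming it term by term, we obtain
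\begin{equation}\label{series}
m_\ell(\tau)=\sum_{\nu\ge0}\frac{b_\nu^2}{\tau^2+a_\nu^2},\qquad
a_\nu=\ell+1+2\nu,\qquad
b_\nu^2=\frac{2a_\nu\,\Gamma(\nu+\frac12)\Gamma(\ell+\nu+1)}{\pi\,\nu!\,\Gamma(\ell+\nu+\frac32)} ,
\end{equation}
and the $b_\nu$ are bounded in $\nu$. So, on the positive axis $m_\ell$ decreases strictly to zero from the value
\begin{equation}\label{crit}
\gamma_\ell=m_\ell(0)=\frac{\Gamma(\frac{\ell+1}{2})^2}{2\,\Gamma(\frac{\ell+2}{2})^2},
\qquad \gamma_0=\frac\pi2,\quad\gamma_1=\frac2\pi,\quad\gamma_2=\frac\pi8 .
\end{equation}
For $0<c<\gamma_\ell$, let $\tau_\ell(c)$ be the positive root of $m_\ell(\tau)=c$. For $\gamma_\ell\le c\le\infty$, put $\tau_\ell(c)=0$.

We also need the dependence on $\ell$. For real $\tau$, the integral formula for the digamma function gives
\[
\partial_\ell\log m_\ell(\tau)=-\int_0^\infty\cos(\tau t)\,e^{-(\ell+1/2)t}\sech(t/2)\,dt .
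\]
This is negative, because $e^{-(\ell+1/2)|t|}$ and $\sech(t/2)$ both have positive Fourier transforms. Moreover, (\ref{gamma}) gives $m_\ell m_{\ell+1}=[(\ell+1)^2+\tau^2]^{-1}$ and $m_0\le1/|\tau|$. Hence
\begin{equation}\label{sandwich}
[(\ell+1)^2+\tau^2]^{-1/2}\le m_\ell(\tau)\le[\ell^2+\tau^2]^{-1/2}.
\end{equation}

Now define, for $y\ge0$,
\begin{equation}
\Theta(y)=\frac1\pi\sum_{\ell\ge0}(2\ell+1)\,\tau_\ell(1/y),\qquad
M(y)=\sum_{\ell:\ y\gamma_\ell>1}(2\ell+1).
\end{equation}
Both functions are non-decreasing, and both vanish for $y\le2/\pi$. By (\ref{sandwich}), $\tau_\ell(1/y)^2$ lies between $(y^2-(\ell+1)^2)_+$ and $(y^2-\ell^2)_+$, and $M(y)\le(y+1)^2$. Comparing the sum with an integral, we obtain, for all $y\ge0$,
\begin{equation}\label{theta}
\Big|\Theta(y)-\frac{2y^3}{3\pi}\Big|\le Cy^2,\qquad M(y)\le7y^2 .
\end{equation}

\section{Number of Bound States}

In this section, we will count the levels for an admissible kinetic energy. The deformation enters only through the function
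\begin{equation}
y(t)=\frac{e^t}{T(e^t)+\epsilon},\qquad Y=\max_t y(t),
\end{equation}
which is continuous and tends to zero as $t\to\pm\infty$. By (\ref{mellin}), the form of $H+\epsilon$ is $\int|u|^2y^{-1}dt-\langle u,m_\ell(D)u\rangle$. So, $N_\ell(\epsilon)$ is the number of eigenvalues above $1$ of the compact operator $y^{1/2}m_\ell(D)y^{1/2}$.

We remove the non-locality of $m_\ell(D)$ by a discrete version of the harmonic extension \cite{cs}, applied in momentum space. Consider the Hilbert space of sequences $f=(f_\nu(t))$ with squared norm $\sum_\nu\int(|f_\nu'|^2+a_\nu^2|f_\nu|^2)dt$, and let $Bf=\sum_\nu b_\nu f_\nu$ map it into $L^2(\mathbb R)$. Then $(B^*u)_\nu=b_\nu(D^2+a_\nu^2)^{-1}u$, and (\ref{series}) says that $BB^*=m_\ell(D)$. The operators $y^{1/2}BB^*y^{1/2}$ and $B^*yB$ have the same nonzero eigenvalues. Thus, $N_\ell(\epsilon)$ is the index, that is, the maximal dimension of a negative subspace, of the form
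\begin{equation}\label{local}
\int\Big(\sum_\nu|f_\nu'|^2+\mathfrak a_{y(t)}[f(t)]\Big)dt,\qquad
\mathfrak a_y[\xi]=\sum_\nu a_\nu^2|\xi_\nu|^2-y\Big|\sum_\nu b_\nu\xi_\nu\Big|^2 .
\end{equation}
This form is local in $t$, and so we can use Dirichlet--Neumann bracketing \cite{rs}.

The form $\mathfrak a_y$ is a rank one perturbation of a diagonal form, and by (\ref{series}) the perturbation is infinitesimally form bounded. So, its spectrum is discrete, and all eigenvalues except the lowest are at least $a_0^2\ge1$. It has the eigenvalue $-\tau^2<0$ exactly when $y\,m_\ell(\tau)=1$.

Now let $y$ be constant on a bounded interval $I$, and separate variables. The index of (\ref{local}) on $I$ is the number of integers $n$ with $\pi n/|I|<\tau_\ell(1/y)$, where $n\ge1$ for Dirichlet conditions and $n\ge0$ for Neumann conditions. It differs from $|I|\tau_\ell(1/y)/\pi$ by at most one, and it is zero if $y\gamma_\ell\le1$. Summing over the partial waves, both counts differ from $|I|\Theta(y)$ by at most $M(y)$.

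We return to the actual function $y(t)$, and suppose that it takes each positive value at most $q$ times. Fix $0<h\le1$, and cut the line at the points where $y$ equals one of the numbers $y_n=(2/\pi)e^{nh}$, $n\ge0$. The form is non-negative on the intervals where $y\le2/\pi$, and these include the unbounded ones. On each remaining interval, $y_n\le y\le y_{n+1}$ for some $n$ with $y_n<Y$, and there are at most $2q$ such intervals for each $n$.

For an upper bound, we impose Neumann conditions and replace $y$ by $y_{n+1}\le e^hy$. For a lower bound, we impose Dirichlet conditions and replace $y$ by $y_n\ge e^{-h}y$. In both cases, by (\ref{theta}), the total error is at most
\[
2q\sum_{y_n<Y}7y_{n+1}^2\le\frac{14\,q\,e^{2h}Y^2}{1-e^{-2h}}\le\frac{120\,qY^2}{h}.
\]
Thus, we have proved the following bound.

\medskip
\noindent\textbf{Result 1.} \emph{Let $T$ be admissible, let $\epsilon>0$, and suppose that $y$ takes each positive value at most $q$ times. Then, for all $0<h\le1$,}
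\begin{equation}\label{count}
\int\Theta(e^{-h}y)\,dt-\frac{120\,qY^2}{h}\;\le\;N(\epsilon)\;\le\;\int\Theta(e^{h}y)\,dt+\frac{120\,qY^2}{h}.
\end{equation}

\section{Rydberg Series}

In this section, we will find the behaviour of $N(\epsilon)$ as $\epsilon\to0$ for every member of (\ref{family}). The equation $y=y_*$ reads $T(k)+\epsilon-k/y_*=0$. Its left side is a nonzero sum of a bounded number of real powers. By Descartes' rule of signs, $q$ can therefore be chosen independently of $\epsilon$.

For the same reason, $T$ has finitely many positive zeros, and they have even order because $T\ge0$. If $T$ has no positive zero, its infimum is approached at the origin, and
\begin{equation}\label{ir}
T(k)=ck^s\big(1+O(k^\delta)\big),\qquad k\to0,
\end{equation}
for some $c,s,\delta>0$. So, there are three cases.

First, suppose that $T$ has a positive zero, or that (\ref{ir}) holds with $s>1$. We estimate $\int y^\alpha dt$ for $\alpha=2,3$. A neighbourhood of a zero of order $2n$ contributes $\asymp\epsilon^{-\alpha+1/2n}$, and there $\sup y\asymp\epsilon^{-1}$. If (\ref{ir}) holds with $s>1$, the scaling $k=\epsilon^{1/s}k'$ shows that the origin contributes $\asymp\epsilon^{-\alpha(1-1/s)}$, and there $\sup y\asymp\epsilon^{-(1-1/s)}$. Everywhere else $y$ is bounded, and the contribution is $O(\log(1/\epsilon))$. Hence both $Y^2$ and $\int y^2dt$ are $o(\int y^3dt)$. We insert (\ref{theta}) in (\ref{count}), let $\epsilon\to0$, and then let $h\to0$. This gives $N\sim(2/3\pi)\int y^3dt$.

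Second, suppose that $T$ has no positive zero and $s=1$. Then $y$ is bounded uniformly in $\epsilon$, and so only a fixed finite set of partial waves contributes. Fix one of them, and let $I=[\log\epsilon+t_0,-t_0]$, where $t_0$ is a large constant. We have $y\le2/\pi$ for $t\le\log\epsilon-1$, and also for $t$ above a fixed constant. So, the complement of $I$ contributes $O(1)$ to the Neumann count. On $I$,
\[
|y-1/c|\le Cw(t),\qquad w(t)=e^{\delta t}+\epsilon e^{-t},
\]
with $C$ independent of $\epsilon$ and $t_0$.

Let $\mu$ be the lowest eigenvalue of $\mathfrak a_{1/c}$, with normalized eigenvector $\xi^0$. Write $f=\phi(t)\xi^0+f_\perp$, with $f_\perp\perp\xi^0$. Since $\mathfrak a_{1/c}\ge1$ on the complement of $\xi^0$, the form bound above gives $|Bf_\perp|^2\le C\mathfrak a_{1/c}[f_\perp]$ at each $t$. For large $t_0$ we therefore have
\[
|y-1/c|\,|Bf|^2\le Cw|\phi|^2+\tfrac12\mathfrak a_{1/c}[f_\perp]\qquad\text{on }I .
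\]
So, the Dirichlet and Neumann indices of (\ref{local}) on $I$ lie between those of the scalar operators $-d^2/dt^2+\mu\pm Cw$.

If $c<\gamma_\ell$, then $\mu=-\tau^2$ with $\tau=\tau_\ell(c)>0$. The Pr\"ufer angle of a zero energy solution obeys $|\theta'-\tau|\le Cw/\tau$, and $\int_Iw$ is bounded. By Sturm's oscillation theorem, all these indices are $\tau|I|/\pi+O(1)$. If $c\ge\gamma_\ell$, then $\mu\ge0$. Bargmann's bound shows that the indices are at most $2+C\int_I\operatorname{dist}(t,\partial I)\,w\,dt$, which is bounded.

Third, suppose that $T$ has no positive zero and $s<1$. Then $y\le k/T(k)$, and this function is bounded and tends to zero at both ends. So, the right side of (\ref{count}) is bounded independently of $\epsilon$.

It remains to identify the members that obey (\ref{rydberg}). A positive zero of $T$ makes $N$ grow at least as fast as $\epsilon^{-5/2}$, so assume that there is none. Then $P$ has a finite limit $P(0)$. If $P(0)\ne0$, then $s$ is the smallest positive exponent in $P$, and so $s\le1$. If $P(0)=0$ and there is an inverse power, then $s=2(1+\min r_a)<2$. In both cases $N=o(\epsilon^{-3/2})$. If there is no inverse power, then $T=P^2/2\sim k^2/2$, and the first case gives (\ref{rydberg}). Thus, we have proved the following classification.

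\medskip
\noindent\textbf{Result 2.} \emph{For every deformation (\ref{family}), exactly one of the following holds as $\epsilon\to0$.}
\begin{enumerate}
\item \emph{$T$ has a positive zero, or (\ref{ir}) holds with $s>1$. Then}
\begin{equation}\label{weyl}
N(\epsilon)\sim\frac{2}{3\pi}\int_0^\infty\frac{k^2\,dk}{(T(k)+\epsilon)^3}\asymp\epsilon^{-\varkappa}.
\end{equation}
\emph{Here $\varkappa$ is the largest of the numbers $3-\frac1{2n}$, for the positive zeros of order $2n$, and $3-\frac3s$, if (\ref{ir}) holds.}
\item \emph{$T$ has no positive zero and $s=1$. Then}
\begin{equation}\label{log}
N_\ell(\epsilon)=\frac{\tau_\ell(c)}{\pi}\log\frac1\epsilon+O(1),\qquad
N(\epsilon)=\Theta(1/c)\log\frac1\epsilon+O(1).
\end{equation}
\emph{In particular, there are infinitely many levels if and only if $c<\pi/2$.}
\item \emph{$T$ has no positive zero and $s<1$. Then there are finitely many levels.}
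\end{enumerate}
\emph{The Rydberg law (\ref{rydberg}) holds if and only if (\ref{family}) contains no inverse power and $P(k)>0$ for all $k>0$. Otherwise even $N\asymp\epsilon^{-3/2}$ fails.}
\medskip

The integral in (\ref{weyl}) is the semiclassical phase space count. In the second case it would give the coefficient $2/(3\pi c^3)$, whereas the true coefficient is $\Theta(1/c)$. For the non-local limit with $\lambda<0$, we have $T=(k-|\lambda|)^2/2$, and so $N\sim\lambda^2\epsilon^{-5/2}/(2\sqrt2)$. For $\lambda>0$, this limit belongs to the second case, with $c=\lambda$.

\section{Efimov Tower}

In this section, we will determine the individual levels of $H_\lambda$. Fix $\ell$, write $m=m_\ell$ and $E=-\kappa^2/2$, and shift $t$ so that $k=\kappa e^t$. By (\ref{mellin}), the eigenvalue equation is
\begin{equation}\label{eigen}
(\kappa\cosh t+\lambda)\,u=m(D)u .
\end{equation}
With $S=\sech t$ and $u=S^{1/2}v$, finite kinetic energy means $v\in L^2(\mathbb R)$, and (\ref{eigen}) becomes
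\begin{equation}\label{fock}
A(\lambda)v=\kappa v,\qquad A(\lambda)=S^{1/2}\big(m(D)-\lambda\big)S^{1/2}=A(0)-\lambda S .
\end{equation}
For $\lambda=0$ this is Fock's equation \cite{fock} in a partial wave. So, $A(0)$ is a positive compact operator with the simple eigenvalues $1/n$, $n\ge\ell+1$. The useful feature of (\ref{fock}) is that the deformation is a bounded term which does not depend on $\kappa$.

If $\lambda\ge\gamma_\ell$, then $A(\lambda)\le0$ and there is no bound state; this is Kato's inequality in a partial wave. Now let $0<\lambda<\gamma_\ell$. The operator $m(D)-\lambda$ is positive on an infinite dimensional subspace, and $S^{1/2}$ has dense range. The essential spectrum of $A(\lambda)$ is $[-\lambda,0]$. So, there are infinitely many positive eigenvalues $\kappa_0\ge\kappa_1\ge\cdots$, which tend to zero. By the min-max principle, each is continuous and non-increasing in $\lambda$.

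We now define the quantities that will appear in the answer. Let $\tau_0=\tau_\ell(\lambda)$ and $V(\tau)=m(\tau)-\lambda$, and let
\begin{equation}\label{rho}
\rho(\omega)=\frac{\tanh\pi(\tau_0-\omega)+\tanh\pi(\tau_0+\omega)}{4\tau_0},\qquad
\log R=\int_{-\infty}^\infty\rho(\omega)\log\big|V(\omega+\tfrac i2)\big|\,d\omega ,
\end{equation}
\begin{equation}\label{Delta}
\Delta=\inf\big\{|m(\omega+\tfrac i2)-\lambda'| :\ \omega\in\mathbb R,\ \lambda\le\lambda'\le\gamma_\ell\big\}.
\end{equation}
The function $\rho$ is positive and has integral one. By (\ref{series}), $\im m(\omega+\frac i2)$ has the sign of $-\omega$. Also, $m(\frac i2)>\gamma_\ell$, and $m(\omega+\frac i2)\to0$ as $|\omega|\to\infty$. Hence $\Delta>0$, and $V(\omega+\frac i2)$ never lies in $(-\infty,0]$. From now on we consider an eigenvalue $\kappa=\kappa_j\le\Delta$, which excludes only finitely many levels.

We first turn (\ref{eigen}) into a difference equation. The eigenspace is spanned by real functions with $u(-t)=\sigma u(t)$, $\sigma=\pm1$, and we take $u$ to be one of these. From (\ref{eigen}) we have $e^{|t|}u\in L^2$. For $0<\alpha<1$, the kernel of $m(D)$ is integrable against $e^{\alpha|t|}$, and so a second use of (\ref{eigen}) gives $e^{(1+\alpha)|t|}u\in L^2$. Thus, $F(\tau)=\int u(t)e^{-i\tau t}dt$ is analytic for $|\im\tau|<2$ and bounded for $|\im\tau|\le3/2$. It satisfies
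\begin{equation}\label{baxter}
\frac\kappa2\big[F(\tau+i)+F(\tau-i)\big]=V(\tau)F(\tau),\qquad|\im\tau|<1,
\end{equation}
together with $F(-\tau)=\sigma F(\tau)$ and $F(\bar\tau)=\sigma\overline{F(\tau)}$. Equations of this type, and their conversion to integral equations, are known from the quantum Toda chain \cite{pg,kt}. Mellin space methods have also been applied to the relativistic Coulomb problem \cite{lor}. We will analyse (\ref{baxter}) directly.

The last symmetry shows that $F(\omega-\frac i2)/F(\omega+\frac i2)$ has modulus one for real $\omega$. Being meromorphic, this quotient is therefore analytic on the real axis. So, (\ref{baxter}) at $\tau=\omega+\frac i2$ can be written as
\begin{equation}\label{jump}
F(\omega+\tfrac{3i}2)=e^{g(\omega)}F(\omega+\tfrac i2),\qquad
g(\omega)=\log\frac{2V(\omega+\frac i2)}{\kappa}+\log\big(1+\zeta(\omega)\big),
\end{equation}
where both logarithms are principal, and
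\begin{equation}\label{zeta}
\zeta(\omega)=-\frac{\kappa\,F(\omega-\frac i2)}{2V(\omega+\frac i2)F(\omega+\frac i2)},\qquad
|\zeta|\le\frac{\kappa}{2\Delta}\le\frac12 .
\end{equation}
The function $g$ is bounded and real analytic, and $|\im g|\le\pi+\pi/6$. The unknown eigenfunction enters $g$ only through the phase of the small term $\zeta$.

Next, we solve (\ref{jump}) in terms of $g$. For $|\im z|<1/2$, let
\begin{equation}
\Phi(z)=\frac1{2i}\int_{-\infty}^\infty g(\omega)\big[\tanh\pi(z-\omega)+\tanh\pi\omega\big]d\omega .
\end{equation}
By the Plemelj formula, $\Phi$ is continuous up to the boundary of the strip, and $\Phi(\omega+\frac i2)-\Phi(\omega-\frac i2)=g(\omega)$. Hence $W(z)=F(z+i)e^{-\Phi(z)}$ takes the same values on the two boundary lines. It extends to an entire function of period $i$.

To bound $W$, we replace the bracket in $\Phi$ by $\sgn(\re z-\omega)+\sgn\omega$. This changes the bracket by a function of $L^1$ norm at most $C(1+|\log(\frac12-|\im z|)|)$, and it turns $\Phi$ into $-i\int_0^{\re z}g\,d\omega$. Since $F$ and $g$ are bounded, in the strip we obtain
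\[
\log|W(z)|\le\frac{7\pi}{6}|\re z|+C+C\big|\log(\tfrac12-|\im z|)\big| .
\]
The function $\log|W|$ is subharmonic and periodic, and the last term is locally integrable. Averaging over unit discs gives $|W(z)|\le Ce^{7\pi|\re z|/6}$. As $7\pi/6<2\pi$, only the constant term survives in the Laurent expansion of $W$ in powers of $e^{2\pi z}$. Thus,
\begin{equation}\label{rep}
F(z+i)=F(i)\,e^{\Phi(z)},\qquad F(i)\ne0 .
\end{equation}

The quantization condition now follows from the real zero of $V$. At $\tau=\tau_0$, (\ref{baxter}) gives $F(\tau_0+i)=-F(\tau_0-i)=-\sigma F(-\tau_0+i)$. On the other hand, $\Phi(\tau_0)-\Phi(-\tau_0)=-2i\tau_0\int\rho g\,d\omega$. So, by (\ref{rep}), $2\tau_0\int\rho g\,d\omega=\pi J$ for an integer $J$ with $(-1)^J=-\sigma$. The real part of this equation is the exact condition
\begin{equation}\label{exact}
\log\frac{2R}{\kappa}+\int\rho\,\log|1+\zeta|\,d\omega=\frac{\pi J}{2\tau_0}.
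\end{equation}

We next show that the eigenvalue is simple. Let $F_1$ and $F_2$ come from two real eigenfunctions, each of definite parity, with the same $\kappa$. By (\ref{baxter}), the function
\[
F_1(\tau+\tfrac i2)F_2(\tau-\tfrac i2)-F_1(\tau-\tfrac i2)F_2(\tau+\tfrac i2)
\]
takes the same values on the lines $\im\tau=\pm1/2$, and so it extends to a bounded periodic entire function. It tends to zero along the real axis, and hence it vanishes identically. So, $F_1$ and $F_2$ give the same $\zeta$ and the same $\Phi$. By (\ref{rep}), they are proportional.

It remains to prove that $J=j+1$. We do this by increasing the deformation parameter through the values $\lambda'\in[\lambda,\gamma_\ell)$. Along this path $\kappa_j$ does not increase and $\Delta$ does not decrease, so everything above continues to hold. As $\kappa_j$ is simple and isolated, its normalized eigenvector $v$ can be chosen continuous in $L^2$. The functions $e^{\pm t/2}S^{1/2}$ are bounded, and so $F(\omega\pm\frac i2)$ depend continuously on $\lambda'$ in $L^2(d\omega)$. They vanish only at isolated points. Therefore every sequence of parameters converging in $[\lambda,\gamma_\ell)$ has a subsequence along which $\zeta$ converges almost everywhere to its value at the limit. By (\ref{zeta}), (\ref{exact}) and dominated convergence, $J$ is continuous in $\lambda'$, and hence constant.

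Now let $\lambda'\to\gamma_\ell$. Then $\tau_0\to0$, and $\kappa_j\le\gamma_\ell-\lambda'\to0$, while $\log R$ stays bounded. With $\Lambda=\log(2/\kappa_j)$, (\ref{exact}) gives
\begin{equation}\label{lim1}
2\tau_0\Lambda\to\pi J .
\end{equation}

We compute this limit in a second way. The form of $\kappa_j-A(\lambda')$ has index $j$ and a one dimensional kernel. The same is then true of $\kappa_j\cosh t+\lambda'-m(D)$. So, $\gamma_\ell-\lambda'=m(0)-m(\tau_0)$ is eigenvalue number $j$, counted from zero, of $m(0)-m(D)+\kappa_j\cosh t$. We multiply this operator by $\Lambda^2$ and put $t=\Lambda\eta$. It becomes
\begin{equation}\label{scaled}
K_\Lambda\Big(-i\frac{d}{d\eta}\Big)+\Lambda^2\big(e^{\Lambda(\eta-1)}+e^{-\Lambda(\eta+1)}\big),\qquad
K_\Lambda(\xi)=\sum_\nu\frac{b_\nu^2\,\xi^2}{a_\nu^2(a_\nu^2+\xi^2/\Lambda^2)} .
\end{equation}
The symbol $K_\Lambda(\xi)$ increases with $|\xi|$. As $\Lambda\to\infty$, it increases to $\beta\xi^2$, where $\beta=\sum_\nu b_\nu^2/a_\nu^4$.

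We claim that eigenvalue number $j$ of (\ref{scaled}) tends to $\beta\pi^2(j+1)^2/4$, the corresponding Dirichlet eigenvalue of $-\beta\,d^2/d\eta^2$ on $(-1,1)$. Trial functions in $C_c^\infty(-1,1)$ give the upper bound. For the lower bound, take the first $j+1$ orthonormal eigenfunctions along a sequence $\Lambda\to\infty$. Their energies are bounded. So, their weight in $|\eta|>1$ tends to zero, and the upper limit of their weight in $|\xi|>\Xi$ is $O(\Xi^{-2})$. Hence a subsequence converges in $L^2$ to $j+1$ orthonormal functions supported in $[-1,1]$. By Fatou's lemma, each normalized combination $\phi$ of these limits lies in $H_0^1(-1,1)$, and $\beta\|\phi'\|^2$ is at most the lower limit of eigenvalue number $j$. The min-max principle then gives the lower bound.

Since $m(0)-m(\tau_0)\sim\beta\tau_0^2$, the claim gives $2\tau_0\Lambda\to\pi(j+1)$. Comparing with (\ref{lim1}), we obtain $J=j+1$. Finally, (\ref{zeta}) shows that the integral in (\ref{exact}) has modulus at most $-\log(1-\kappa/2\Delta)\le\kappa/\Delta$. Thus, we have proved the following formula.

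\medskip
\noindent\textbf{Result 3.} \emph{Let $\lambda>0$. The Hamiltonian $H_\lambda$ has no bound state of angular momentum $\ell$ if $\lambda\ge\gamma_\ell$. If $\lambda<\gamma_\ell$, it has infinitely many radial levels $E_0\le E_1\le\cdots<0$. Let $\tau_0>0$ solve $m_\ell(\tau_0)=\lambda$, and let $R$ and $\Delta$ be given by (\ref{rho}) and (\ref{Delta}). Then every level with $2|E_j|\le\Delta^2$ is simple, and}
\begin{equation}\label{tower}
E_j=-2R^2\exp\Big(-\frac{\pi(j+1)}{\tau_0}+\vartheta_j\Big),\qquad
|\vartheta_j|\le\frac{2\sqrt{2|E_j|}}{\Delta}.
\end{equation}

In particular, $\vartheta_j=O(e^{-\pi j/2\tau_0})$, and $E_{j+1}/E_j\to e^{-\pi/\tau_0}$. For $s$-waves, $\tau_0$ is the positive root of $\tanh(\pi\tau_0/2)=\lambda\tau_0$. By (\ref{sandwich}), $1/(\ell+1)\le\gamma_\ell\le1/\ell$, and so the largest bound angular momentum is $1/\lambda+O(1)$. Physically, the free speed $k+\lambda$ is never below $\lambda$, whereas a circular Coulomb orbit of angular momentum $\ell$ needs the speed $1/\ell$.

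When $\lambda$ is close to $\gamma_\ell$, we have $\kappa_0\le\gamma_\ell-\lambda\le\Delta$. Then (\ref{tower}) covers every level of the partial wave, including the lowest. Each level disappears with an essential singularity,
\[
\log|E_j|\sim-\pi(j+1)\sqrt{\frac{\beta}{\gamma_\ell-\lambda}},\qquad\lambda\to\gamma_\ell .
\]

\section{Lamb Shift}

We now turn to the low levels, for either sign of $\lambda$. Let $v_{n\ell}$ be the normalized eigenvector of $A(0)$ with eigenvalue $1/n$, and let $S_{n\ell}=\langle v_{n\ell},Sv_{n\ell}\rangle$. This eigenvalue is at distance $G=1/(n(n+1))$ from the rest of the spectrum. We write
\[
A(\lambda)+\lambda/2=A(0)-\lambda(S-\tfrac12),
\]
where the last term has norm at most $|\lambda|/2$.

Let $|\lambda|\le G/2$. Then this operator has exactly one spectral point, $\kappa_{n\ell}+\lambda/2$, at distance less than $G-|\lambda|/2$ from $1/n$. Its mean in the state $v_{n\ell}$ is within $|\lambda|/2$ of $1/n$, and its variance is at most $\lambda^2/4$. The Kato--Temple inequality \cite{kato} bounds the distance from the mean to this spectral point by the variance divided by $G-|\lambda|$. Hence
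\begin{equation}
\Big|\kappa_{n\ell}-\frac1n+\lambda S_{n\ell}\Big|\le\frac{n(n+1)}{2}\lambda^2 .
\end{equation}

For the $2S$ state $u\propto\sech^2t\tanh t$, and for the $2P$ state $u\propto\sech^3t$. Using $S_{n\ell}=\int u^2dt/\int u^2\cosh t\,dt$, we obtain $S_{20}=32/(15\pi)$ and $S_{21}=128/(45\pi)$. Both $\kappa_{20}$ and $\kappa_{21}$ lie between $1/2$ and $1/2-\lambda$. Since $E_{2S}-E_{2P}=-\frac12(\kappa_{20}-\kappa_{21})(\kappa_{20}+\kappa_{21})$, it follows that
\begin{equation}\label{lamb}
\Big|E_{2S}-E_{2P}+\frac{16\lambda}{45\pi}\Big|\le4\lambda^2,\qquad|\lambda|\le\frac1{12}.
\end{equation}

The leading term is the elementary first order shift, and (\ref{lamb}) controls all higher orders. This direct splitting is different from the effect estimated in \cite{source}, which was a change in the radiative shift. The Lamb shift has been measured with an uncertainty of about $3$ kHz \cite{bez}. If we allow an anomalous contribution of $10$ kHz, then (\ref{lamb}) gives $|\lambda|\lesssim1.4\times10^{-11}$ in atomic units, or about $3\times10^{-35}$ kg\,m/s. This has the same order of magnitude as the bound quoted in \cite{source}. So, in real hydrogen the change of the threshold law could only occur at quantum numbers far beyond those that can be observed.

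\section{Conclusion}

In this paper, we determined how the general deformation of \cite{source} changes the hydrogen spectrum at the ionization threshold. A local reformulation in logarithmic momentum gave the two-sided bound (\ref{count}). For every finite sum of powers, the number of levels then grows as a power, grows as a logarithm, or stays finite, and we found the leading coefficient whenever it grows. Every inverse power destroys the Rydberg law. So, the inverse powers are singular perturbations at the threshold, even though their effect on a fixed low level can be small, as (\ref{lamb}) shows.

For the non-local limit with $\lambda>0$, we obtained the critical value of $\lambda$ in each partial wave, and the formula (\ref{tower}) for the individual levels. This deformation does not make the length of a box discrete. It does produce an asymptotic discrete scale invariance of the atomic spectrum.

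Our analysis is restricted to a spinless particle with commuting coordinates. For the other deformations in the second case of Result 2, (\ref{log}) gives $|E_j|\asymp e^{-\pi j/\tau_\ell(c)}$ when $c<\gamma_\ell$, but we have not determined a prefactor. It would be interesting to find it, and to extend the classification to the Dirac equation and to non-commuting coordinates.

\end{document}
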